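# The sharp constants in the Ma–Qiu theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi(H)=r+1>m\ge2$. Ma and Qiu determined the second term of $\mathrm{ex}(n,K_m,H)$ up to a constant factor depending on $H$. We prove that, for every $H$, this term lies asymptotically between $\binom{r-1}{m-2}$ and $\binom{r}{m-2}$ times $(n/r)^{m-2}\big(\mathrm{ex}(n,H)-e(T_r(n))\big)$. Both constants are best possible: every rational number strictly between them is the true coefficient for some $H$. If the decomposition family of $H$ has no forest and satisfies a mild growth condition, the coefficient is exactly $\binom{r-1}{m-2}$. This last result extends from cliques to all Turán-stable graphs.

## 1. Introduction

Write $\mathcal N(T,G)$ for the number of copies of $T$ in $G$, and $\mathrm{ex}(n,T,H)$ for its maximum over $n$-vertex $H$-free graphs $G$. Throughout, $\chi(H)=r+1\ge3$, $T_r(n)$ is the Turán graph, and $\nu=n/r$. For $2\le m\le r$ put
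$$\Delta_m=\mathrm{ex}(n,K_m,H)-\mathcal N(K_m,T_r(n)),\qquad \Delta=\Delta_2=\mathrm{ex}(n,H)-e(T_r(n)).$$

The *decomposition family* $\mathcal F_H$ consists of the bipartite graphs obtained by deleting $r-1$ colour classes from a proper $(r+1)$-colouring of $H$. We discard their isolated vertices. Let $f(n)=\mathrm{biex}(n,H)=\mathrm{ex}(n,\mathcal F_H)$.

A graph $T$ on $t$ vertices, with at least one edge and $\chi(T)\le r$, is *Turán-stable* if every $n$-vertex $K_{r+1}$-free graph with $\mathrm{ex}(n,T,K_{r+1})-o(n^t)$ copies of $T$ differs from $T_r(n)$ in $o(n^2)$ pairs. The cliques $K_m$ with $2\le m\le r$ are Turán-stable [10]. So is every $T$ with $1\le e(T)\le r/168$ [11].

### Previous results

Alon and Shikhelman [2] proved $\Delta_m=o(n^m)$. The main theorem of Ma and Qiu [10] is
$$\Delta_m=\Theta\big(f(n)\,n^{m-2}\big),\tag{1}$$
with implied constants depending on $H$. In particular $\Delta=\Theta(f(n))$.

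Gerbner [7] extended the upper bound in (1) to all weakly Turán-stable graphs, a class containing the Turán-stable ones. His constant is also unspecified. He obtained exact results for several special classes of $H$, and showed that the graphs maximising cliques need not maximise edges. See [8] for a survey.

For edges, Xu [12] recently proved that if $f(n)=n^{\theta+o(1)}$ with $1<\theta<2$, then $\mathrm{ex}(n,H)$ is attained up to $o(f(n))$ by a graph containing $T_r(n)$.

### New results

The main theorem replaces the constants in (1) by explicit ones that do not depend on $H$.

**Theorem 1.** For every graph $H$ with $\chi(H)=r+1>m\ge2$,
$$\left(\binom{r-1}{m-2}-o(1)\right)\nu^{m-2}\Delta\ \le\ \Delta_m\ \le\ \left(\binom{r}{m-2}+o(1)\right)\nu^{m-2}\Delta .$$

The two constants differ by the factor $r/(r-m+2)$. For triangles they are $r-1$ and $r$. Neither constant can be improved.

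**Theorem 2.** Let $3\le m\le r$, and let $c$ be rational with $\binom{r-1}{m-2}<c<\binom r{m-2}$. There is a graph $H$ with $\chi(H)=r+1$ for which $\Delta$ is a positive constant for large $n$ and $\Delta_m=(c+o(1))\nu^{m-2}\Delta$.

When $\mathcal F_H$ contains no forest, which is exactly the case where $\Delta$ is superlinear, we can say more. For a graph $T$, let $\mathcal N^*(n,T)$ be the maximum number of copies of $T$ in a complete $r$-partite graph on $n$ vertices. Put
$$a(T)=\frac{2}{r\,|\mathrm{Aut}\,T|}\cdot\#\{\text{maps }V(T)\to[r]\text{ with exactly one monochromatic edge}\}.$$
Then $a(K_m)=\binom{r-1}{m-2}$ and $\mathcal N^*(n,K_m)=\mathcal N(K_m,T_r(n))$.

**Theorem 3.** Suppose that $\mathcal F_H$ contains no forest, and let $T$ be a Turán-stable graph on $t$ vertices. Then
$$\mathrm{ex}(n,T,H)=\mathcal N^*(n,T)+(a(T)+o(1))\,\nu^{t-2}\Delta\tag{2}$$
holds along an infinite sequence of $n$. It holds as $n\to\infty$ through all integers in each of the following cases.

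1. $f(n)=n^{\theta+o(1)}$ for some $\theta$.
2. For some $s\ge2$, a member of $\mathcal F_H$ has all degrees at most $s$ on one side, and $n^{2-2/s}=o(f(n))$. (The second requirement is automatic for $s=2$.)
3. $H$ is complete multipartite.

Case 3 includes graphs for which even the order of magnitude of $f(n)$ is unknown. I do not know whether (2) holds through all integers for every $H$ such that $\mathcal F_H$ has no forest.

As an example, let $H=K_{2,\dots,2}$ with $r+1$ classes. Then $\Delta=(\frac12+o(1))\nu^{3/2}$ by [4], so
$$\mathrm{ex}(n,K_m,H)=\mathcal N(K_m,T_r(n))+\left(\frac12\binom{r-1}{m-2}+o(1)\right)\left(\frac nr\right)^{m-1/2}.$$

The upper bound in Theorem 1 comes from an averaging argument. An extremal graph is close to $T_r(n)$. We keep its structure on $r-m+2$ of the parts and replace the other parts by completely joined independent sets. After a small repair the result is $H$-free, so its edge surplus is at most $\Delta$. Summing over the $\binom r{m-2}$ choices counts each added or missing edge with exactly its weight in the clique count.

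## 2. Frames

Let $h=|V(H)|$. Write $K_r(h)$ for the complete $r$-partite graph with classes of size $h$, and $\vee$ for the join.

We fix a sufficiently small $\gamma>0$, let $n\to\infty$, and finally let $\gamma\to0$. **Constants in $O(\cdot)$ depend only on $H$ and the graph being counted, never on $\gamma$.** Terms $O_\gamma(\cdot)$ and $o(\cdot)$ may depend on $\gamma$. The quantities $\nu$ and $\Delta$ always refer to $n$, even when an auxiliary graph has a slightly different order.

Consider a graph $G$ with a partition $V(G)=B\cup V_1\cup\dots\cup V_r$. An *inside edge* is an edge within some $V_i$. A *missing pair* is a non-edge between two different $V_i$. Let $I$ and $M$ be their numbers. For $v\in B$ put
$$x_i(v)=|N(v)\cap V_i|/|V_i|,\qquad x(v)=(x_1(v),\dots,x_r(v)).$$

We call $G$ (more precisely, a sequence of such graphs indexed by $n$) a *frame* if it is $H$-free and satisfies the following.

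- **(F1)** $|V_i|=(1+o(1))\nu$ and $|B|=O_\gamma(1)$. If $B\ne\emptyset$, then $\Delta\ge\nu-1$.
- **(F2)** Every vertex lies in $O(\gamma n)$ inside edges and missing pairs.
- **(F3)** $I+M=o(n^2)$.

By (F1), an error of $o(n)$ for each vertex of $B$ adds up to $o(\Delta)$. By (F2), every frame has the following extension property.

- **(E)** Any $h$ vertices outside $B\cup V_i$ have more than $h$ common neighbours in $V_i$.

By (E), a member of $\mathcal F_H$ inside some $V_i$ would extend greedily to a copy of $H$. So each $G[V_i]$ is $\mathcal F_H$-free, and
$$I\le rf(n)=O(\Delta).\tag{3}$$

The first lemma is a standard stability argument; compare [7, 10].

**Lemma 4.** Let $T$ be Turán-stable, and let $G$ be an $n$-vertex $H$-free graph with $\mathrm{ex}(n,T,H)$ copies of $T$. Then $G$ has a partition making it a frame. If $H-u$ is $r$-colourable for some vertex $u$, we may take $B=\emptyset$.

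*Proof.* By a theorem of Erdős, Frankl and Rödl [3], an $H$-free graph can be made $K_{r+1}$-free by deleting $o(n^2)$ edges. Also
$$\mathcal N(T,G)\ge \mathcal N(T,T_r(n))=\mathrm{ex}(n,T,K_{r+1})-o(n^t),$$
where the equality follows from stability. Hence $G$ differs in $o(n^2)$ pairs from a Turán graph with parts $W_1,\dots,W_r$.

Put $y_i(v)=|N(v)\cap W_i|/|W_i|$. Uniformly in $v$, the number of copies of $T$ containing $v$ is $(P(y(v))+o(1))\nu^{t-1}$, where
$$P(y)=\frac1{|\mathrm{Aut}\,T|}\sum_{u\in V(T)}\sum_{\varphi}\prod_{w\in N_T(u)}y_{\varphi(w)}$$
and $\varphi$ runs over the proper $r$-colourings of $T-u$.

The polynomial $P$ is symmetric and has nonnegative coefficients. Let $P_0=P(0,1,\dots,1)$. Since $T$ has an edge and is $r$-colourable, for any $i\neq j$ some monomial of $P$ contains $y_j$ but not $y_i$. So there are constants $c,C>0$ with
$$P(y)\le P_0+Cy_i-c(1-y_j)\qquad(y\in[0,1]^r,\ i\ne j).\tag{4}$$

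Given $v$, choose $h$ vertices of $W_1\setminus\{v\}$, each with $o(n)$ non-neighbours outside $W_1$. Replace $v$ by a new vertex joined to their common neighbours outside $W_1\cup\{v\}$. The graph remains $H$-free: a copy of $H$ through the new vertex would miss one of the $h$ chosen vertices, which could take its place. Extremality therefore gives $P(y(v))\ge P_0-o(1)$.

Let $B$ consist of the vertices with $y_i(v)>\gamma$ for all $i$. Put every other vertex in a class $V_i$ for which $y_i(v)\le\gamma$. By (4), such a vertex has $y_j(v)\ge1-O(\gamma)$ for all $j\ne i$. All but $o(n)$ vertices of $W_i$ go to $V_i$. This proves (F2), (F3) and $|V_i|=(1+o(1))\nu$.

Now choose an $h$-subset of each $V_i$ uniformly and independently. With probability $1-o(1)$ there is no missing pair between these sets. In that event they have fewer than $h$ common neighbours, since $H\subseteq K_{r+1}(h)$. For each $v\in B$, the probability that this event occurs and $v$ is a common neighbour is at least $\gamma^{rh}-o(1)$. Hence $|B|=O_\gamma(1)$.

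If $B\ne\emptyset$, the same argument shows that $G$ contains $K_1\vee K_r(h)$. This is impossible if some $H-u$ is $r$-colourable. In general it implies that $K_1\vee T_r(n-1)$ is $H$-free, so $\Delta\ge\lceil\nu\rceil-1$. ∎

**Lemma 5 (resizing).** Let $G$ be a frame, and let $n_1,\dots,n_r$ be integers with $n_i=(1+o(1))\nu$. There is a frame $G'$ with the same set $B$, with parts of sizes exactly $n_i$, and with
$$I'=(1-o(1))I,\qquad M'\le M,\qquad x'(v)=x(v)+o(1)\quad(v\in B).$$

*Proof.* Delete uniformly random vertices from the parts that are too large. Each inside edge survives with probability $1-o(1)$, so some choice keeps $(1-o(1))I$ of them.

Then add vertices one at a time to the parts that are too small. Join a new vertex of $V_i$ to all of $\bigcup_{j\ne i}V_j$ and to nothing else. This creates no inside edges or missing pairs. It also creates no copy of $H$, since by (E) the new vertex in such a copy could be replaced by an old one. Only $o(n)$ vertices were deleted or added, so $x'(v)=x(v)+o(1)$. ∎

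### Counting in a frame

Let $K$ be the complete $r$-partite graph on $V_1,\dots,V_r$, and let $T$ be an $r$-colourable graph on $t$ vertices with at least one edge. Adding one inside edge to $K$ creates $(a(T)+o(1))\nu^{t-2}$ copies of $T$. Deleting one edge from $K$ destroys $(b(T)+o(1))\nu^{t-2}$ copies, where
$$b(T)=\frac{e(T)\cdot\#\{\text{proper $r$-colourings of }T\}}{\binom r2|\mathrm{Aut}\,T|}>0.$$

Call inside edges and missing pairs *wrong*. By (F2), each wrong pair lies in only $O(\gamma n^{t-2})$ sets of $t$ vertices containing a second wrong pair. Comparing $G-B$ with $K$ on each $t$-set gives
$$\mathcal N(T,G-B)=\mathcal N(T,K)+\big(a(T)I-b(T)M+O(\gamma)(I+M)\big)\nu^{t-2}.\tag{5}$$

For cliques we also count the copies meeting $B$. Put
$$\alpha=a(K_m)=\binom{r-1}{m-2},\qquad \beta=b(K_m)=\binom{r-2}{m-2},\qquad\lambda=\binom r{m-2}.$$
Let $\sigma_k$ be the $k$-th elementary symmetric polynomial, and define
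$$g_m(x)=\sigma_{m-1}(x)-\binom{r-1}{m-1},\qquad L_m(G)=\alpha I-\beta M+\nu\sum_{v\in B}g_m(x(v)).$$
In particular,
$$L_2(G)=I-M+\nu\sum_{v\in B}\Big(\sum_{i=1}^r x_i(v)-r+1\Big).$$

**Lemma 6.** Every frame $G$ on exactly $n$ vertices satisfies
$$\frac{\mathcal N(K_m,G)-\mathcal N(K_m,T_r(n))}{\nu^{m-2}}\le L_m(G)+O(\gamma)(I+M)+o(\Delta).$$
Equality holds, up to the stated errors, if the sizes $|V_i|$ differ by at most one. For $m=2$ the term $O(\gamma)(I+M)$ is absent.

*Proof.* Apply (5), which is exact for $m=2$. We have
$$\mathcal N(K_m,K)\le\mathcal N(K_m,T_r(n-|B|))=\mathcal N(K_m,T_r(n))-|B|\left(\binom{r-1}{m-1}+o(1)\right)\nu^{m-1},$$
with equality when the parts are balanced.

By (F3), each $v\in B$ lies in $(\sigma_{m-1}(x(v))+o(1))\nu^{m-1}$ copies of $K_m$ containing no other vertex of $B$. At most $|B|^2n^{m-2}$ copies contain two vertices of $B$. By (F1), the errors involving $B$ total $o(\Delta)\nu^{m-2}$. ∎

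Given any frame, resize it to have $n$ vertices and balanced parts. The result has at most $\mathrm{ex}(n,H)$ edges. Lemma 6 for $m=2$, together with (3), therefore gives
$$L_2(G)\le(1+o(1))\Delta\qquad\text{for every frame }G.\tag{6}$$

## 3. Proof of Theorem 1

The main step is a version of (6) for each subset of the parts. For $A\subseteq[r]$, let $I_A$ and $M_A$ count the inside edges and missing pairs within $\bigcup_{i\in A}V_i$. Put
$$\phi_A(x)=\Big(\prod_{i\notin A}x_i\Big)\Big(\sum_{i\in A}x_i-|A|+1\Big).$$

**Lemma 7.** For every frame and every nonempty $A\subseteq[r]$,
$$I_A-M_A+\nu\sum_{v\in B}\phi_A(x(v))\le(1+O(\gamma))\Delta.\tag{7}$$
Moreover, for large $n$,
$$\sum_{v\in B}\prod_{i=1}^rx_i(v)\le h.\tag{8}$$

*Proof.* Split each $V_i$ into *blocks* of $h$ vertices, so that vertices in the same block have the same neighbourhood in $B$. This can be done with at most $h2^{|B|}=O_\gamma(1)$ vertices left over. For each $i\notin A$, choose a block $Q_i\subseteq V_i$ uniformly and independently.

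Each vertex is chosen with probability $O(1/n)$. By (F3) and Markov's inequality, the following both hold with probability $1-o(1)$:

- no missing pair joins two chosen blocks;
- the chosen vertices lie in $o(n)$ missing pairs in total.

Call such an outcome *good*.

Let $U$ be the set of vertices in $B\cup\bigcup_{i\in A}V_i$ adjacent to all chosen vertices. For $v\in B$, the definition of the blocks gives
$$\Pr(v\in U)=\prod_{i\notin A}x_i(v)+o(1).$$
For $v\in V_i$ with $i\in A$, (F2) gives $\Pr(v\notin U)=O(\gamma)$.

Let $I(U)$ be the number of inside edges within $U$, and put
$$Z=I(U)-M_A+\nu\sum_{v\in B\cap U}\Big(\sum_{i\in A}x_i(v)-|A|+1\Big).$$
These probabilities, with (3) and (F1), show that $\mathbb EZ$ is at least the left side of (7) minus $O(\gamma)\Delta$.

For a good outcome, join $G[U]$ to $r-|A|$ new independent sets of size $\lfloor\nu\rfloor$, and join these sets to each other. Every $h$-vertex subgraph of the resulting graph embeds in $G[U\cup\bigcup_{i\notin A} Q_i]$, so the resulting graph is $H$-free.

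It is a frame, with exceptional set $B\cap U$ and with the new sets and the sets $U\cap V_i$ ($i\in A$) as parts. It has $I(U)$ inside edges and at most $M_A$ missing pairs. A vertex $v\in B\cap U$ has density $1$ to each new part and density $x_i(v)+o(1)$ to $U\cap V_i$. Thus (6) gives $Z\le(1+o(1))\Delta$ for every good outcome.

For every outcome, $Z\le I+\nu|B|=O_\gamma(\Delta)$. Hence $\mathbb EZ\le(1+o(1))\Delta$, which proves (7).

For (8), choose blocks in all $r$ parts. In a good outcome they span a $K_r(h)$, so they have at most $h-1$ common neighbours in $B$. The expected number of common neighbours in $B$ is therefore at most $h-1+o(1)$. This expectation equals the left side of (8) up to $o(1)$. ∎

**Lemma 8.** Let $j=r-m+2$. For all $x\in[0,1]^r$,
$$\alpha\, g_2(x)\le g_m(x)\le\sum_{|A|=j}\phi_A(x),\qquad\text{and}\qquad g_m(x)\le\alpha\prod_{i=1}^rx_i .$$

*Proof.* All the expressions are multilinear, so it suffices to check $x\in\{0,1\}^r$. If $x$ has $q$ ones, then
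$$g_2(x)=q-r+1,\quad g_m(x)=\binom q{m-1}-\binom{r-1}{m-1},\quad\sum_{|A|=j}\phi_A(x)=\binom q{m-2}(q-r+1).$$
If $q=r$, then $g_m(x)=\alpha\le\lambda$, and the inequalities hold. If $q\le r-1$, then
$$-g_m(x)=\sum_{i=q}^{r-2}\binom i{m-2}.$$
This sum has $r-1-q$ terms, each between $\binom q{m-2}$ and $\alpha$. All three inequalities follow. ∎

**The upper bound.** Let $G$ be extremal for $\mathrm{ex}(n,K_m,H)$, and make it a frame using Lemma 4.

We first show that $M=O(\Delta)$. By Lemma 8 and (8), $\sum_{v\in B}g_m(x(v))\le\alpha h$. By (F1), the contribution of $B$ to $L_m(G)$ is therefore at most $O(\Delta)$. Since $\Delta_m\ge0$, Lemma 6 and (3) give
$$0\le O(\Delta)-(\beta-O(\gamma))M.$$
As $\beta\ge1$, we conclude that
$$I+M=O(\Delta).\tag{9}$$

Now sum (7) over the $\lambda$ sets $A$ of size $j=r-m+2$. Each inside edge is counted $\binom{r-1}{j-1}=\alpha$ times. Each missing pair is counted $\binom{r-2}{j-2}=\beta$ times. By Lemma 8,
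$$L_m(G)\le\alpha I-\beta M+\nu\sum_{v\in B}\sum_{|A|=j}\phi_A(x(v))\le(\lambda+O(\gamma))\Delta.$$
Lemma 6 and (9) now give $\Delta_m\le(\lambda+O(\gamma))\nu^{m-2}\Delta$.

**The lower bound.** Let $G$ be extremal for $\mathrm{ex}(n,H)$, and make it a frame. It satisfies (9), by the case $m=2$ above. Lemma 6 gives $L_2(G)\ge(1-o(1))\Delta$.

Since $\beta\le\alpha$ and $g_m\ge\alpha g_2$, we have $L_m(G)\ge\alpha L_2(G)$. Resize $G$ to an $n$-vertex frame $G'$ with balanced parts. Then
$$L_m(G')\ge L_m(G)-o(\Delta)\ge(\alpha-o(1))\Delta,\qquad I'+M'=O(\Delta).$$
The equality case of Lemma 6 gives $\Delta_m\ge(\alpha-O(\gamma))\nu^{m-2}\Delta$.

Letting $\gamma\to0$ proves both bounds. ∎

## 4. Proof of Theorem 2

As in Gerbner's example [7], we trade missing pairs for inside edges. To impose several restrictions using one forbidden graph, we use the following theorem of Greenwell and Lovász [9].

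> Let $r\ge3$, and join two elements of $[r]^N$ when they differ in every coordinate. Every proper $r$-colouring of this graph has the form $z\mapsto\pi(z_k)$, for some coordinate $k$ and permutation $\pi$.

Let $j=r-m+2$. Fix positive integers $p,w$, and put $d=w+jp$.

**Patterns.** Define five graphs $P_k$ with vertex colourings $c_k$, which are not proper.

- $P_1,P_2,P_3,P_4$ are a triangle, a path with three edges, the star $K_{1,d+1}$, and a matching with $p+1$ edges. All their vertices have colour 1.
- $P_5$ consists of two disjoint stars $K_{1,w+1}$, one coloured 1 and the other coloured 2, together with the edge joining their centres.

A graph with parts $V_1,\dots,V_r$ *contains pattern $k$* if, for some permutation $\pi$, it has a copy of $P_k$ in which each vertex $u$ lies in $V_{\pi(c_k(u))}$.

**The graph $H$.** Choose a proper $r$-colouring $c_k'$ of each $P_k$, which is possible because $r\ge3$. Give $u\in V(P_k)$ the label in $[r]^5$ whose $k$-th coordinate is $c_k(u)$ and whose other coordinates are $c_k'(u)$.

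Start with the disjoint union of the $P_k$. For each $z\in[r]^5$, add $rp(d+1)+1$ *skeleton vertices* with label $z$. Join two vertices whenever at least one is a skeleton vertex and their labels differ in every coordinate. This is $H$.

If $H$ is coloured by the $k$-th coordinate, all monochromatic edges lie in $P_k$. So in a frame, any occurrence of a pattern would extend greedily, by (E), to a copy of $H$. Hence frames contain no patterns. Taking $k=3$ also shows that deleting the centre of $P_3$ makes $H$ $r$-colourable.

**The constructions.** For $0\le q\le r$, obtain $G_q$ from $T_r(n)$ as follows. Insert $p$ disjoint stars in each part. The stars have $d$ edges in the first $q$ parts and $w$ edges in the others. Then delete all edges between centres of $d$-edge stars. The graph $G_q$ contains no pattern, and it has
$$I=rpw+jp^2q,\qquad M=p^2\binom q2 .\tag{10}$$

We claim that $G_q$ is $H$-free. Suppose it contains $H$. The stars cover at most $rp(d+1)$ vertices, so for each label $z$ we can choose a skeleton vertex with that label lying outside all the stars. These representatives lie on no inside edges. Their parts therefore give a proper $r$-colouring of $[r]^5$, which has the form $z\mapsto\pi(z_k)$.

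Let $u\in V(P_k)$. For every $i\ne c_k(u)$, the vertex $u$ is adjacent to a representative with $z_k=i$, so $u\notin V_{\pi(i)}$. Hence $u\in V_{\pi(c_k(u))}$. Thus $G_q$ contains pattern $k$, a contradiction.

In particular $T_r(n)\subseteq G_0$ is $H$-free for all large $n$. Since deleting one vertex makes $H$ $r$-colourable, $\chi(H)=r+1$.

**The extremal numbers.** Take a graph that is extremal for edges or for copies of $K_m$. By Lemma 4 it is a frame with $B=\emptyset$. Patterns 1–4 force the edges in each part to form at most $p$ disjoint stars, each with at most $d$ edges.

Let $p_i$ be the number of stars in $V_i$ with more than $w$ edges. Using pattern 5,
$$I\le rpw+jp\sum_ip_i,\qquad M\ge\sum_{i<i'}p_ip_{i'}.$$
The resulting upper bounds on $I-M$ and $\alpha I-\beta M$ are multilinear in $(p_i)\in[0,p]^r$. They are therefore maximised with every $p_i\in\{0,p\}$. By (10), these maxima are attained by graphs $G_q$.

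For edges, this gives
$$\Delta=rpw+p^2\max_{0\le q\le r}\left(jq-\binom q2\right)=rpw+p^2\binom{j+1}2.$$
For cliques, Lemma 6 and (9) give
$$\frac{\Delta_m}{\nu^{m-2}}\to\alpha rpw+p^2\max_{0\le q\le r}\left(\alpha jq-\beta\binom q2\right).$$
The last expression increases with $q$, because $\beta(r-1)=\alpha(j-1)$. Since $\alpha r=\lambda j$ and $\beta\binom r2=\lambda\binom j2$, its maximum is $\lambda\binom{j+1}2$. Consequently
$$\frac{\Delta_m}{\nu^{m-2}\Delta}\to\frac{\alpha\cdot rw+\lambda\cdot p\binom{j+1}2}{rw+p\binom{j+1}2}.$$
A suitable choice of $p/w$ makes this any prescribed rational in $(\alpha,\lambda)$. ∎

## 5. Proof of Theorem 3

Every member of $\mathcal F_H$ is bipartite and contains a cycle. The random deletion bound and the Kővári–Sós–Turán theorem (see [6]) give
$$n^{1+c}\le f(n)\le n^{2-c}\tag{11}$$
for some $c>0$ and all large $n$. In particular $n=o(\Delta)$.

Put $k=\lceil\sqrt{f(n)}\,\rceil$. Let $z(n)$ be the maximum number of edges in an $n$-vertex $\mathcal F_H$-free graph whose edges can be covered by $k$ vertices. We first prove (2) along every sequence of $n$ on which
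$$z(n)=o(f(n)).\tag{12}$$
We then verify (12) in the stated cases.

### 5.1. Condition (12) implies (2)

Let $G$ be extremal for $\mathrm{ex}(n,T,H)$, and make it a frame. Only $O_\gamma(n^{t-1})=o(\Delta n^{t-2})$ copies of $T$ meet $B$. By (5),
$$0\le\frac{\mathrm{ex}(n,T,H)-\mathcal N^*(n,T)}{\nu^{t-2}}\le a(T)I-b(T)M+O(\gamma)(I+M)+o(\Delta).\tag{13}$$
With (3), this gives $M=O(\Delta)$. We claim that
$$I\le(1+o(1))\Delta.\tag{14}$$
The argument is a vertex version of the edge-deletion procedure of Xu [12].

Let $\ell=\lfloor\sqrt M\rfloor+1=O(k)$. In each $G[V_i]$, repeat the following step as long as possible. If a graph $F$ with between $1$ and $h$ vertices occurs, but there are no $\ell$ vertex-disjoint copies of it, delete the vertices of a maximal family of disjoint copies.

Such a step destroys all copies of $F$ in that part, so there are $O(1)$ steps. In total $O(k)=o(n)$ vertices are deleted. Since each $G[V_i]$ is $\mathcal F_H$-free, splitting the deleted vertices into $O(1)$ sets of size at most $k$ shows that $O(z(n))=o(\Delta)$ inside edges are lost. Let $J_1,\dots,J_r$ be the remaining graphs.

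The join $J_1\vee\dots\vee J_r$ is $H$-free. Indeed, suppose a copy of $H$ meets $J_i$ in the graph $F_i$. For each $F_i$ with at least one vertex, choose one of $\ell$ disjoint copies of $F_i$ in $J_i$, uniformly and independently. The expected number of missing pairs of $G$ between the chosen copies is at most $M/\ell^2<1$. Some choice therefore gives a copy of $H$ in $G$, a contradiction.

This join is a frame with $B=\emptyset$, no missing pairs, and $I-o(\Delta)$ inside edges. So (6) proves (14). Substituting (14) into (13) and letting $\gamma\to0$ gives the upper bound in (2).

For the lower bound, take a frame that is extremal for edges. It satisfies (14), and (13) for $T=K_2$ holds without the $O(\gamma)$ term, giving $\Delta\le I-M+o(\Delta)$. Hence
$$I=(1+o(1))\Delta,\qquad M=o(\Delta).$$
By stability, a complete $r$-partite graph attaining $\mathcal N^*(n,T)$ has parts of size $(1+o(1))\nu$. Delete $B$ from the frame and resize it to these part sizes. By (5), the resulting $n$-vertex $H$-free graph has at least
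$$\mathcal N^*(n,T)+(a(T)-O(\gamma))\nu^{t-2}\Delta$$
copies of $T$. Letting $\gamma\to0$ proves (2).

### 5.2. Verifying condition (12)

Put $\rho(n)=f(n)/n$. Split the vertices outside a $k$-vertex cover into groups of size at most $k$. This gives $z(n)\le\lceil n/k\rceil f(2k)$, and so
$$\frac{z(n)}{f(n)}\le\frac{4\rho(2k)}{\rho(n)}.\tag{15}$$
By (11), $2k\le n^{1-\delta}$ for some fixed $\delta>0$.

**An infinite sequence always exists.** Otherwise, by (15), there is a constant $C$ such that every large $n$ has some $n'\le n^{1-\delta}$ with $\rho(n)\le C\rho(n')$. Iterating $O(\log\log n)$ times gives $\rho(n)\le(\log n)^{O(1)}$. This contradicts (11).

**Case 1.** Here $\theta>1$ by (11). The right side of (15) is at most $n^{-\delta(\theta-1)+o(1)}$, which tends to zero.

**Case 2.** We use the standard argument for graphs with bounded degrees on one side; compare [1, 5]. We may assume $s\le h$. Consider an $n$-vertex $\mathcal F_H$-free graph with a vertex cover $S$ of size $k$. It has at most $f(k)=o(k^2)=o(f(n))$ edges inside $S$.

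Call an $s$-subset of $S$ *light* if it has fewer than $h$ common neighbours outside $S$. Every $h$-subset of $S$ contains a light set. Otherwise we could embed the given member of $\mathcal F_H$, placing one side in this $h$-set and the side with degrees at most $s$ greedily outside $S$.

Hence, if $v\notin S$ has degree $d(v)\ge h$, at least a $1/\binom hs$ fraction of the $s$-subsets of $N(v)$ are light. Double counting gives
$$\sum_{v\notin S,\ d(v)\ge h}\binom{d(v)}s\le h\binom hs\binom ks.$$
By Hölder's inequality,
$$\sum_{v\notin S}d(v)=O\big(n+kn^{1-1/s}\big)=O\Big(n+\sqrt{f(n)\,n^{2-2/s}}\Big)=o(f(n)).$$
This proves (12).

**Case 3.** Let $s$ be the smallest class size of $H$. Since $\mathcal F_H$ has no forest, $s\ge2$. Some member of $\mathcal F_H$ has all degrees equal to $s$ on one side, and every member contains $K_{s,s}$. The random deletion bound gives
$$f(n)\ge\mathrm{ex}(n,K_{s,s})=\Omega\big(n^{2-2/(s+1)}\big).$$
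So $n^{2-2/s}=o(f(n))$, and Case 2 applies. ∎

## References

1. N. Alon, M. Krivelevich and B. Sudakov, Turán numbers of bipartite graphs and related Ramsey-type questions, *Combin. Probab. Comput.* 12 (2003).
2. N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, *J. Combin. Theory Ser. B* 121 (2016).
3. P. Erdős, P. Frankl and V. Rödl, The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent, *Graphs Combin.* 2 (1986).
4. P. Erdős and M. Simonovits, An extremal graph problem, *Acta Math. Acad. Sci. Hungar.* 22 (1971).
5. Z. Füredi, On a Turán type problem of Erdős, *Combinatorica* 11 (1991).
6. Z. Füredi and M. Simonovits, The history of degenerate (bipartite) extremal graph problems, in *Erdős Centennial*, 2013.
7. D. Gerbner, Some exact results for non-degenerate generalized Turán problems, arXiv:2209.03426.
8. D. Gerbner and C. Palmer, Survey of generalized Turán problems: counting subgraphs, arXiv:2506.03418.
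9. D. Greenwell and L. Lovász, Applications of product colouring, *Acta Math. Acad. Sci. Hungar.* 25 (1974), 335–340.
10. J. Ma and Y. Qiu, Some sharp results on the generalized Turán numbers, *European J. Combin.* 84 (2020); arXiv:1802.01091.
11. Y. Wang, L. Kang and X. Zhao, Turán-good monotonicity thresholds, arXiv:2608.17134.
12. C. Xu, Approximating Turán numbers by balanced product graphs, arXiv:2611.40283.
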